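\documentclass[a4paper]{amsproc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Gml}{\mathbb G_{\mathrm{m,log}}}
\newcommand{\Gmlb}{\overline{\mathbb G}_{\mathrm{m,log}}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\ket}{\mathrm{k\acute et}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\kfl}{\mathrm{kfl}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cHom}{\mathcal Hom}
\newcommand{\uMor}{\underline{\mathrm{Mor}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Lie}{Lie}

\title[Kummer and classical topologies]{A short proof of the comparison between Kummer logarithmic topologies and classical topologies}
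\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhao's theorems on the higher direct images, from the Kummer flat and Kummer \'etale sites to the classical sites, of tori, of smooth commutative group schemes and of the logarithmic multiplicative group. We compute the stalks in all degrees at once, and remove the contribution of infinitesimal groups by a logarithmic derivative. No noetherian hypothesis is needed, and the theorem on tori extends from degree two to all higher degrees.
\end{abstract}

\maketitle

\section*{Notation and conventions}

Throughout, $X$ is an arbitrary fs log scheme. The category $(\mathrm{fs}/X)$ of fs log schemes over $X$ carries the classical \'etale, classical flat (fppf), Kummer \'etale and Kummer flat topologies \cite[Def.~2.3]{Kat}. We write
\[
\varepsilon_{\et}\colon X_{\ket}\to X_{\et},\qquad
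\varepsilon_{\fl}\colon X_{\kfl}\to X_{\fl},\qquad
\theta\colon X_{\fl}\to X_{\et}
\]
for the maps between these sites, so that $\theta^*$ is flat sheafification. A sheaf $F$ is \emph{supported on} an open $j\colon X'\hookrightarrow X$ if $j_!j^*F=F$.

Group schemes are commutative and are evaluated on underlying schemes. We put $\mu_n=\Z/n\Z(1)$ and $\Gml(U)=\Gamma(U,M_U^{\gp})$. The quotient of $\Gml$ by $\Gm$ is written $(\Gml/\Gm)_{\et}$ or $(\Gml/\Gm)_{\fl}$ on the classical sites, and $\Gmlb$ on whichever Kummer site is under discussion.

If a group scheme $D$ acts on a group scheme $E$, then $H^i(D,E)$ is Hochschild cohomology, the cohomology of the standard complex $E(D^\bullet)$. The action is trivial unless another one is specified.

\section*{Introduction}

The difference between Kummer cohomology and classical cohomology is measured by the functors $R^i\varepsilon_{\et*}$ and $R^i\varepsilon_{\fl*}$. Zhao \cite{Zh1} determined them in several basic cases, the central one being $R^2\varepsilon_{\fl*}$ of a torus. This note gives a shorter proof of those results.

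\subsection*{Main results and outline}

The next four theorems contain Theorems 0.1--0.4 of \cite{Zh1}. There $X$ is locally noetherian, and Theorem \ref{C} is stated for $i=2$.

\begin{thm}\label{A}
Let $G$ be a smooth group scheme over $X$ with connected fibres, and let $i\ge1$.
\begin{enumerate}[(1)]
\item The sheaf $R^i\varepsilon_{\et*}G$ is torsion. Thus it is the union of its $n$-torsion subsheaves and the direct sum of its primary parts.
\item For each prime $l$, its $l$-primary part is supported on $X[1/l]$.
\item For $n$ invertible on $X$,
\[
(R^i\varepsilon_{\et*}G)[n]=R^i\varepsilon_{\et*}(G[n])
=G[n](-i)\otimes_\Z{\textstyle\bigwedge^i}(\Gml/\Gm)_{\et}.
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{B}
If $G$ is a smooth or a finite locally free group scheme over $X$, then
\[
R^1\varepsilon_{\fl*}G=\varinjlim_n\cHom(\mu_n,G)\otimes_\Z(\Gml/\Gm)_{\fl}.
\]
\end{thm}

\begin{thm}\label{C}
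Let $G$ be a torus over $X$, and let $i\ge2$.
\begin{enumerate}[(1)]
\item The sheaf $R^i\varepsilon_{\fl*}G$ is torsion. Thus it is the union of its $n$-torsion subsheaves and the direct sum of its primary parts.
\item For every $n\ge1$, $(R^i\varepsilon_{\fl*}G)[n]=R^i\varepsilon_{\fl*}(G[n])$.
\item For each prime $l$, the $l$-primary part of $R^i\varepsilon_{\fl*}G$ is supported on $X[1/l]$.
\item For $n$ invertible on $X$,
\[
(R^i\varepsilon_{\fl*}G)[n]=G[n](-i)\otimes_\Z{\textstyle\bigwedge^i}(\Gml/\Gm)_{\fl}.
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{D}
Let $\varepsilon$ be $\varepsilon_{\fl}$ or $\varepsilon_{\et}$. Then $R^i\varepsilon_*\Gmlb=0$ for $i\ge1$, and $R^i\varepsilon_*\Gm\to R^i\varepsilon_*\Gml$ is an isomorphism for $i\ge2$.
\end{thm}

We pass from Theorem \ref{A} to Theorem \ref{C} by the following statement.

\begin{thm}\label{E}
For every smooth group scheme $G$ over $X$ and every $i\ge2$, the natural map $\theta^*R^i\varepsilon_{\et*}G\to R^i\varepsilon_{\fl*}G$ is an isomorphism.
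\end{thm}

Subsection \ref{stalks} computes the stalks for both Kummer topologies. Theorem \ref{A} is deduced in Subsection \ref{etale}, Theorems \ref{E}, \ref{C} and \ref{B} in Subsection \ref{flat}, and Theorem \ref{D} in Section \ref{log}. Section \ref{ex} has two examples.

\subsection*{History}

Kato \cite[Thm.~4.1]{Kat} proved Theorem \ref{B} for finite flat and for smooth affine groups; see also Nizio\l{} \cite{Niz}. The root covers used below, their link with Hochschild cohomology, and the map in Theorem \ref{B} are Kato's. Kato and Nakayama \cite{KN} treated torsion coefficients of invertible order in the Kummer \'etale topology, and Subsection \ref{etale} is essentially their computation.

The proof of Theorem \ref{C} for $i=2$ in \cite{Zh1} goes up one degree at a time. It first establishes Theorem \ref{B}. It then computes the flat cohomology of $R^1\varepsilon_{\fl*}G$ and the \v Cech cohomology of the presheaf $H^1_{\kfl}(-,G)$, using the representability of $\cHom(\mu_n,G)$ and Gabber's theorem on henselian pairs. It ends with the extension theory of \cite[Exp.~XVII]{SGA3} and the theorem of Kato and Nakayama. Our proof of Theorem \ref{C} uses none of these results.

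The sequel \cite{Zh2} builds on the same argument to describe $R^2\varepsilon_{\fl*}$ for further groups, and shows that $R^i\varepsilon_{\fl*}G$ is torsion for $G$ smooth and $i>0$. Locally constant groups are studied in \cite{Zh3}. The local form of Theorem \ref{E} for $i=2$ appears in \cite{Zh1} for tori and in \cite{Zh2} for a larger class of groups. We have not found the general statement in the literature. Related results for $\Gm$ in degree two on tame stacks are due to Achenjang \cite{Ach}.

\subsection*{Ideas of the proofs}

There are three lemmas.

Lemma \ref{acyclic} says that a smooth group has no higher cohomology once we have localized strictly and extracted all roots of the log structure. So a single \v Cech complex computes the stalk in every degree. The proof is the induction behind Cartan's criterion. Working with all roots at once is also the point of view of Talpo and Vistoli \cite{TV}.

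Lemma \ref{hensel} restricts this complex to the closed point. For root covers of a noetherian base its conclusion is \cite[Cor.~1.4]{Zh2}, which combines the Key Lemma of \cite{Zh1} with Kato's artinian computation. Like Zhao, we borrow Weil restriction and Hensel's lemma from Grothendieck's comparison of flat and \'etale cohomology. We use homogeneous cochains, and then one application of Hensel's lemma replaces both steps. The lifting argument is an elementary case of the equivariant lifting familiar from Luna's slice theorem and from \cite{AHR}.

Lemma \ref{derivative} says that the infinitesimal part of a finite diagonalizable group contributes nothing in degrees $\ge2$. We connect $G$ to an acyclic module by a chain of subgroups, and compare successive terms by a logarithmic derivative. The map is modelled on the classical $d\log$ sequence in characteristic $p$.

\section{The higher direct images of smooth group schemes}

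We use the following foundational facts.

\begin{enumerate}[(F1)]
\item Group schemes and $\Gml$ are Kummer flat sheaves. The sequence $0\to\mu_n\to\Gml\xrightarrow{n}\Gml\to0$ is exact on $X_{\kfl}$, and on $X_{\ket}$ if $n$ is invertible \cite[Thms.~3.1, 3.2 and \S4]{Kat}, \cite[\S2]{KN}. We call its boundary map $\delta_n$.

\item Let $V$ have a chart by a sharp fs monoid $Q$, and put $V_m=V\otimes_{\Z[Q]}\Z[\frac1mQ]$. Let $T\to V$ be a member of a Kummer flat (resp.\ Kummer \'etale) cover, and let $t\in T$ have image $v$. After shrinking $T$ around $t$, there is an $m$ (resp.\ an $m$ invertible at $v$) such that $T\times_VV_m\to V_m$ is strict, flat and locally of finite presentation (resp.\ strict \'etale). Its image contains the fibre over $v$. See \cite[Lem.~2.4, Prop.~2.7(2) and its proof]{Kat} and \cite[Prop.~2.15]{Niz}.

\item Flat and \'etale cohomology of schemes agree for coefficients in a smooth group scheme \cite[Thm.~11.7]{Gro}.

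\item A scheme that is flat and locally of finite presentation over a henselian local ring $C$, with nonempty closed fibre, has a point in a finite free local $C$-algebra \cite[17.16.2, 18.5.11]{EGA}.

\item If $T$ is finite locally free and $G$ is smooth, the functor $\uMor(T,G)\colon R\mapsto G(T_R)$ is an algebraic space \cite[Tag 05YF]{St}. It is smooth by the infinitesimal criterion, and it is affine if $G$ is.

\item For $D$ diagonalizable and $i>0$, the group $H^i(D,E)$ vanishes if $E$ is a linear representation, or if $E=\uMor(D,G)$ with the translation action \cite[Exp.~I, 5.3.3, 5.2.2]{SGA3}.
\end{enumerate}

\subsection{The stalks}\label{stalks}

Let $\tau$ be $\kfl$ or $\ket$. For a $\tau$-sheaf $F$, let $\mathcal H^i_\tau(F)$ be the \emph{classical \'etale} sheafification of $U\mapsto H^i_\tau(U,F)$. Then
\[
R^i\varepsilon_{\et*}F=\mathcal H^i_{\ket}(F),\qquad
R^i\varepsilon_{\fl*}F=\theta^*\mathcal H^i_{\kfl}(F).
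\]
So it suffices to study the stalks
\[
\mathcal H^i_\tau(F)_u=\varinjlim_{U'}H^i_\tau(U',F),
\]
where $u$ is a geometric point of some $U\in(\mathrm{fs}/X)$ and $U'$ runs over its affine strict \'etale neighbourhoods.

Fix $(U,u)$. Let $A$ be the strict henselization at $u$, let $k$ be its residue field, and let $p$ be the characteristic exponent of $k$. After \'etale localization, $U$ has a chart $P\to M_U$ with $P\cong(M_U/\mathcal O_U^\times)_u$. The group $P^{\gp}$ is free, say of rank $r$. Let $\cN$ be the set of all positive integers if $\tau=\kfl$, and of those prime to $p$ if $\tau=\ket$, ordered by divisibility. For $n\in\cN$ put
\[
U'_n=U'\otimes_{\Z[P]}\Z[\tfrac1nP],\quad
B_n=A\otimes_{\Z[P]}\Z[\tfrac1nP],\quad
D_n=\Spec\Z[\tfrac1nP^{\gp}/P^{\gp}]\cong\mu_n^r.
\]
If $\tau=\ket$ we keep only the pairs $(U',n)$ with $n$ invertible on $U'$; these are cofinal. Then $U'_n\to U'$ is a $\tau$-cover, and its \v Cech nerve is the nerve $U'_n\times D_n^\bullet$ of the natural action of $D_n$ \cite[proof of Prop.~2.5]{Kat}.

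The finite $A$-algebra $B_n$ is local with residue field $k$. Its maximal ideal is generated by that of $A$ and by the nonzero elements of $\frac1nP$, so its closed point is $D_n$-stable. The ring $B=\varinjlim_{\cN}B_n$ is strictly henselian, and $\Spec B=\varprojlim U'_n$ as schemes.

A finite free $B$-algebra $C$ descends to a finite free scheme over some $U'_n$. Take its base changes to all later terms of the system, each with the log structure of that term. They form a pro-object $S_C$ of $(\mathrm{fs}/X)$. By \cite[\S8]{EGA}, $S_C$ is functorial in $C$, and a finite free extension $C\subset C'$ gives a system of strict flat covers $S_{C'}\to S_C$ whose \v Cech nerve consists of the $S_{C'\otimes_C\dots\otimes_CC'}$. We define sections and cohomology on $S_C$ as direct limits over its terms.

For a smooth group scheme $G$ we have $G(S_C)=G(C)$. With $P_\infty=\bigcup_{n\in\cN}\frac1nP^{\gp}$, we also have an exact sequence
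\begin{equation}\label{units}
0\to C^\times\to\Gml(S_C)\to\Map(\pi_0(\Spec C),P_\infty)\to0.
\end{equation}
Indeed, $C$ is a finite product of strictly henselian local rings, so we may take it local. Then $\Gml(S_C)$ is the direct limit of the stalks of $M^{\gp}$ at the images of the closed point, and the charts identify these stalks with $\mathcal O^\times\times\frac1nP^{\gp}$.

\begin{lem}\label{acyclic}
Let $F$ be a smooth group scheme or $\Gml$. Then $H^j_\tau(S_C,F)=0$ for all $j>0$ and all finite free $B$-algebras $C$.
\end{lem}

\begin{proof}
We use induction on $j$, for all $C$ at once, and may assume that $C$ is local. A class $c$ is defined on some term $V$ of $S_C$ and dies on a $\tau$-cover of $V$. Apply (F2) at a point of the cover above the image of the closed point of $\Spec C$. Since $V_m$ is again a term of $S_C$, the class $c$ dies on a strict flat (resp.\ \'etale) scheme, locally of finite presentation over a term of $S_C$, whose pullback to $C$ has nonempty closed fibre. If $\tau=\ket$, this pullback has a section, and $c=0$.

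If $\tau=\kfl$, then by (F4) the class $c$ dies on $S_{C'}$ for a finite free local $C$-algebra $C'$. In the \v Cech spectral sequence of $S_{C'}\to S_C$, the rows $1,\dots,j-1$ vanish by induction. Hence $c$ comes from $\check H^j(S_{C'}/S_C,F)$, and it remains to see that this group is zero.

The residue field of $C$ is separably closed, so all the rings $C'\otimes_C\dots\otimes_CC'$ are local and strictly henselian. By (F3), a smooth group $G$ has no higher flat cohomology on them or on $C$. Therefore
\[
\check H^j(C'/C,G)=H^j_{\fl}(\Spec C,G)=0.
\]
For $F=\Gml$, the sequence \eqref{units} makes the \v Cech complex an extension of the constant cosimplicial group $P_\infty$ by the \v Cech complex of $\Gm$. Neither has cohomology in positive degrees.
\end{proof}

\begin{prop}\label{cech}
For $F$ as in Lemma \ref{acyclic} and all $i$,
\[
\mathcal H^i_\tau(F)_u=H^i\Bigl(\varinjlim_{U',\,n}F(U'_n\times D_n^\bullet)\Bigr).
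\]
\end{prop}

\begin{proof}
Take the direct limit of the \v Cech spectral sequences of the covers $U'_n\to U'$. By cofinality,
\[
E_1^{q,j}=\varinjlim_{U',n}H^j_\tau(U'_n\times D_n^q,F)
=\varinjlim_m\,\varinjlim_{U',n}H^j_\tau(U'_n\times D_m^q,F).
\]
The inner limit is $H^j_\tau(S_C,F)$ for $C=B\otimes\mathcal O(D_m^q)$, so it vanishes for $j>0$.
\end{proof}

In the next lemma $Y$ need not be flat over $A$. This matters because $B_n$ need not be flat over $A$ when $P$ is not free.

\begin{lem}\label{hensel}
Let $G$ be a smooth group scheme over $A$. Let $Y$ be a finite local $A$-scheme with closed point $y=\Spec k$, and let a finite diagonalizable $A$-group $D$ act on $Y$, leaving $y$ stable. Then restriction to $y$ gives isomorphisms
\[
H^i\bigl(G(Y\times D^\bullet)\bigr)\xrightarrow{\ \sim\ }H^i(D_k,G_k),\qquad i>0.
\]
\end{lem}

\begin{proof}
The maps $G(Y\times D^q)\to G(y\times D^q)$ are surjective by Hensel's lemma. So it suffices to show that a cocycle $z$ of degree $q\ge1$ vanishing on $y$ is the coboundary of a cochain vanishing on $y$.

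Put $E^q=\uMor(D^{q+1},G)$, with $D$ translating all arguments. In homogeneous form, a $q$-cochain is an equivariant map $Y\to E^q$, and the differential comes from the alternating sum $d\colon E^q\to E^{q+1}$. Thus $z$ is an equivariant map from $Y$ to $Z=\ker(E^q\to E^{q+1})$. Setting the first argument equal to $1$ gives a homomorphic section of $d\colon E^{q-1}\to Z$, not necessarily equivariant. Hence $E^{q-1}\cong Z\times\ker d$. The factor $\ker d$ is smooth, being a retract of $E^{q-1}$, so $d\colon E^{q-1}\to Z$ is smooth. We have to lift $z$ along it equivariantly.

Choose an affine open $G'\subset G$ containing the zero section. Then $W=\uMor(D^q,G')$ is a $D$-stable affine open of $E^{q-1}$. Its ring is graded by the characters of $D$, and the ideal of its zero section is homogeneous. Let $o$ be the closed point of that section. Choose homogeneous elements $f_1,\dots,f_e$ of the ideal whose differentials form a basis of $\Omega_{W/Z}$ at $o$. The map
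\[
\varphi=(d,f_1,\dots,f_e)\colon W\to Z\times\mathbb A^e
\]
is \'etale at $o$, and is equivariant for a diagonal linear action on $\mathbb A^e$. By Hensel's lemma, $(z,0)$ lifts to a map $c\colon Y\to W$ with $c(y)=o$.

The two maps $D\times Y\to W$ given by $(g,v)\mapsto c(gv)$ and $(g,v)\mapsto gc(v)$ have the same composite with $\varphi$. Both are constant with value $o$ on the subscheme $D\times y$. As $\varphi$ is \'etale at $o$, they agree on an open neighbourhood of $D\times y$, and the only such neighbourhood is $D\times Y$. So $c$ is equivariant, vanishes on $y$, and satisfies $dc=z$.
\end{proof}

Proposition \ref{cech} and Lemma \ref{hensel}, with $Y=\Spec B_n$, give the formula on which the rest of this section depends.

\begin{cor}\label{stalk}
For a smooth group scheme $G$ over $X$ and $i>0$,
\[
\mathcal H^i_\tau(G)_u=\varinjlim_{n\in\cN}H^i(D_{n,k},G_k).
\]
This is functorial in $G$ and compatible with the map from $\tau=\ket$ to $\tau=\kfl$.
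\end{cor}

For $a\in P^{\gp}$, the section $a/n$ of $\Gml$ on $U'_n$ is an $n$-th root of $a$. Hence $\delta_n(a)$ is represented by the \v Cech cocycle $\chi_a\colon D_n\to\mu_n$, the character defined by $a/n$.

\subsection{The Kummer \'etale case}\label{etale}

For $n$ prime to $p$ the group $D_{n,k}$ is constant. Put $\Gamma=\varprojlim_{(n,p)=1}D_n(k)\cong\prod_{l\ne p}\Z_l^r$. Corollary \ref{stalk} becomes
\begin{equation}\label{tame}
(R^i\varepsilon_{\et*}G)_u=H^i(\Gamma,G(k)),\qquad i>0,
\end{equation}
where the right side is continuous cohomology with trivial discrete coefficients.

Recall the cohomology of $\Gamma$. If $N$ is killed by an integer $n$ prime to $p$, cup product with the characters $\chi_a$ gives
\begin{equation}\label{koszul}
N(-i)\otimes{\textstyle\bigwedge^i}P^{\gp}\xrightarrow{\ \sim\ }H^i(\Gamma,N).
\end{equation}
So a basis of $\Gamma$ identifies $H^i(\Gamma,N)$ with $N^{\binom ri}$, functorially in the prime-to-$p$ torsion group $N$.

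\begin{proof}[Proof of Theorem \ref{A}]
The finite quotients of $\Gamma$ have order prime to $p$, so every element of \eqref{tame} is killed by an integer prime to $p$. This proves (1) and (2).

Multiplication by an integer prime to $p$ is \'etale on the connected group $G_k$, hence surjective on $G(k)$. Let $N\subset G(k)$ be the prime-to-$p$ torsion. Then $N$ is divisible. The quotient $G(k)/N$ is uniquely divisible by the integers prime to $p$, so it has no higher $\Gamma$-cohomology. As the action is trivial, $G(k)\to G(k)/N$ is surjective on $H^0$. We get
\begin{equation}\label{div}
(R^i\varepsilon_{\et*}G)_u=H^i(\Gamma,N)\cong N^{\binom ri},\qquad i>0.
\end{equation}

Let $n$ be invertible on $X$. Then $G[n]$ is \'etale, so \eqref{tame} applies to it. The stalk of $R^i\varepsilon_{\et*}(G[n])$ is therefore $H^i(\Gamma,N[n])$, which is the $n$-torsion of \eqref{div}. This is the first equality of (3). Finally, cup product with the classes $\delta_n$ defines a map
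\[
G[n](-i)\otimes\Gml^{\otimes i}\to R^i\varepsilon_{\et*}(G[n]).
\]
The stalk of $\Gml$ is $A^\times\times P^{\gp}$, and $A^\times$ is $n$-divisible. By \eqref{koszul} the map factors through $G[n](-i)\otimes\bigwedge^i(\Gml/\Gm)_{\et}$ and induces an isomorphism on it.
\end{proof}

\subsection{The Kummer flat case}\label{flat}

\begin{lem}\label{derivative}
Let $G$ be a smooth group scheme and $D$ a finite diagonalizable group over the separably closed field $k$. Write $D=D^0\times\Delta$ with $D^0$ infinitesimal and $\Delta$ constant. Then inflation $H^i(\Delta,G(k))\to H^i(D,G)$ is an isomorphism for $i\ge2$.
\end{lem}

\begin{proof}
We may assume $p>1$. Suppose first that $D=D^0=\Spec k[L]$, with $L$ a finite $p$-group. For a subgroup $L'\subset L$, let $E_{L'}$ be the smooth group $R\mapsto G(R[L'])$, on which $D$ acts by translation. Its Lie algebra is $\mathfrak g\otimes k[L']$, where $\mathfrak g=\Lie G$. We have $E_0=G$, while $E_L$ has no higher cohomology by (F6). So it suffices to prove
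\begin{equation}\label{step}
H^i(D,E_{L'})=H^i(D,E_{L''})\qquad(i\ge2)
\end{equation}
whenever $L'\subset L''$ has index $p$.

Choose $\nu\colon L''\to\F_p$ with kernel $L'$, and let $\partial$ be the derivation $t^a\mapsto\nu(a)t^a$ of $R[L'']$. It defines a ring homomorphism $1+\epsilon\partial$ from $R[L'']$ to its ring of dual numbers. The logarithmic derivative of $f\in G(R[L''])$ is
\[
(1+\epsilon\partial)_*f-f\ \in\
\ker\bigl(G(R[L''][\epsilon])\to G(R[L''])\bigr)=\mathfrak g\otimes R[L''].
\]
Reducing it modulo $\mathfrak g\otimes R[L']$ gives a homomorphism to a linear representation of $D$,
\[
\lambda\colon E_{L''}\to V:=\mathfrak g\otimes\bigl(k[L'']/k[L']\bigr).
\]
It is equivariant because $\partial$ preserves the grading, and it kills $E_{L'}$ because $\partial$ kills $R[L']$. On Lie algebras it is induced by $1\otimes\partial$, so it is surjective there, with kernel $\Lie E_{L'}$. Hence $\lambda$ is smooth, and it is surjective since $V$ is connected. Its kernel $K$ is smooth and has the same Lie algebra as its smooth subgroup $E_{L'}$, so $E_{L'}$ is open in $K$.

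Each $D^q$ is local artinian with residue field $k$. So every map $D^q\to V$ lifts along $\lambda$, and a map $D^q\to K$ lands in $E_{L'}$ exactly when its value at the origin does. We obtain exact sequences of cosimplicial groups
\begin{gather*}
0\to K(D^\bullet)\to E_{L''}(D^\bullet)\to V(D^\bullet)\to0,\\
0\to E_{L'}(D^\bullet)\to K(D^\bullet)\to K(k)/E_{L'}(k)\to0.
\end{gather*}
The two quotients have no cohomology in positive degrees, the first by (F6) and the second because it is constant. This proves \eqref{step}, so $H^i(D^0,G)=0$ for $i\ge2$.

In general, the bicosimplicial group $\Map(\Delta^a,G((D^0)^b))$ has diagonal $G(D^\bullet)$. It gives the Hochschild--Serre spectral sequence
\[
H^a(\Delta,H^b(D^0,G))\Rightarrow H^{a+b}(D,G).
\]
The rows $b\ge2$ vanish. The group $H^1(D^0,G)=\Hom(D^0,G)$ is killed by a power of $p$, and $\Delta$ has order prime to $p$, so the row $b=1$ vanishes for $a>0$. Thus inflation is surjective in degrees $\ge2$. It is injective because $D\to\Delta$ has a homomorphic section.
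\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
By Corollary \ref{stalk}, the map $\mathcal H^i_{\ket}(G)_u\to\mathcal H^i_{\kfl}(G)_u$ is the direct limit over $n$ of the inflations $H^i(D_{n',k},G_k)\to H^i(D_{n,k},G_k)$, where $n'$ is the prime-to-$p$ part of $n$. These are isomorphisms by Lemma \ref{derivative}. So $\mathcal H^i_{\ket}(G)=\mathcal H^i_{\kfl}(G)$, and we apply $\theta^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The functor $\theta^*$ is exact and commutes with direct limits, tensor products, exterior powers and extension by zero. So (1), (3) and (4) follow from Theorems \ref{A} and \ref{E}, in fact for every smooth $G$ with connected fibres.

For (2), by the exact sequence $0\to G[n]\to G\xrightarrow{n}G\to0$ it is enough that $R^{i-1}\varepsilon_{\fl*}G$ be divisible. For $i>2$ this follows from Theorem \ref{E} and \eqref{div}. For $i=2$, write $G_k\cong\Gm^s$. Then Corollary \ref{stalk} gives
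\[
\mathcal H^1_{\kfl}(G)_u=\varinjlim_n\Hom(D_{n,k},\Gm^s)=(P^{\gp}\otimes\Q/\Z)^s,
\]
which is divisible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $G$ be smooth. The rule $\psi\otimes a\mapsto\psi_*\delta_n(a)$ is compatible with the power maps $\mu_{mn}\to\mu_n$. For a unit $a$, the class $\psi_*\delta_n(a)$ comes from $H^1_{\fl}(-,G)$, so it vanishes \'etale locally by (F3). We get a map
\[
\varinjlim_n\cHom(\mu_n,G)\otimes(\Gml/\Gm)_{\et}\to\mathcal H^1_{\kfl}(G),
\]
functorial in $G$. Lemma \ref{hensel}, with $Y=\Spec A$, $D=\mu_n$ and $i=1$, gives $\Hom_A(\mu_n,G)=\Hom_k(\mu_n,G)$. By Corollary \ref{stalk}, the map on stalks is thus the direct limit of the maps
\[
\Hom_k(\mu_n,G)\otimes P^{\gp}\to\Hom_k(D_n,G),\qquad\psi\otimes a\mapsto\psi\circ\chi_a.
\]
These are bijective, because the $\chi_a$ for $a$ in a basis of $P^{\gp}$ identify $D_n$ with $\mu_n^r$. Now apply $\theta^*$.

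A finite locally free $G$ has a resolution $0\to G\to G_0\to G_1\to0$ by smooth affine group schemes, exact on $X_{\fl}$ \cite[2.2.1]{Beg}. Hence $R^1\varepsilon_{\fl*}G$ is the kernel of $R^1\varepsilon_{\fl*}G_0\to R^1\varepsilon_{\fl*}G_1$. The right side of the asserted formula is left exact in $G$, since $(\Gml/\Gm)_{\fl}$ is torsion-free. So the formula for $G$ follows from those for $G_0$ and $G_1$.
\end{proof}

\section{The higher direct images of $\Gml$}\label{log}

\begin{proof}[Proof of Theorem \ref{D}]
Keep the notation of Subsection \ref{stalks}, and let $C^\bullet(F)$ be the complex in Proposition \ref{cech}. The set of connected components of $\Spec B\times D_m^q$ is $D_m(k)^q$, and the action of $D_n$ changes the elements of the chart only by units. So \eqref{units} gives an exact sequence
\[
0\to C^\bullet(\Gm)\to C^\bullet(\Gml)\to\varinjlim_{m\in\cN}\Map(D_m(k)^\bullet,P_\infty)\to0.
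\]
Here $\Map(D_m(k)^\bullet,P_\infty)$ is the standard complex of the finite group $D_m(k)$ acting trivially on $P_\infty$. The order of that group is invertible on $P_\infty$, so the complex is exact in positive degrees.

Therefore $\mathcal H^i_\tau(\Gm)\to\mathcal H^i_\tau(\Gml)$ is surjective for $i=1$ and bijective for $i\ge2$. The long exact sequence of $0\to\Gm\to\Gml\to\Gmlb\to0$ now gives $\mathcal H^i_\tau(\Gmlb)=0$ for $i\ge1$. This proves the theorem for $\varepsilon_{\et}$, and applying $\theta^*$ proves it for $\varepsilon_{\fl}$.
\end{proof}

\section{Examples}\label{ex}

\subsection{The logarithmic derivative for $\mu_2$}

In Lemma \ref{derivative} take $p=2$, $D=\mu_2$ and $G=\Gm$. A point of $E_L$ is a unit $f=a+bt$ with $t^2=1$, and $x=b/(a+b)$ identifies $E_L/\Gm$ with the additive group. We find
\[
\frac{\partial f}{f}=\frac{b^2+abt}{(a+b)^2},\qquad\lambda(f)=(x+x^2)\,t.
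\]
So $\lambda$ induces the Artin--Schreier isogeny. Its kernel $\Z/2\Z$ accounts for $H^1(\mu_2,\Gm)$, which shows that the bound $i\ge2$ is needed.

\subsection{Log structures of bounded rank}

Let $G$ be smooth with connected fibres, and suppose that the stalks of $M_X^{\gp}/\mathcal O_X^\times$ have rank at most $r$. By \eqref{div} and Theorems \ref{B} and \ref{E}, the sheaf $R^i\varepsilon_{\fl*}G$ vanishes on strict $X$-schemes for every $i>r$. For a Dedekind scheme with the log structure of finitely many closed points, the Leray spectral sequence of $\varepsilon_{\fl}$ with coefficients in $G$ therefore has only two rows.

\end{document}
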